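\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\def\er{\mathbb R}
\def\eps{\varepsilon}
\def\dv{\operatorname{div}}
\def\diag{\operatorname{diag}}
\def\Id{\operatorname{Id}}

\title{Nonexistence of homeomorphic minimizers in space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a heterogeneous neohookean energy on the unit ball of $\er^3$, with bounded and uniformly elliptic coefficients, which has no minimizer among homeomorphisms with identity boundary values. Every minimizing sequence converges strongly to a mapping which squeezes an interior arc to a point. The result covers quadratic growth, incompressible materials, and a range of exponents $p>3$.

For boundary values with one singular point we obtain nonexistence also for homogeneous polyconvex energies of arbitrarily high growth. Finally, we show that the $L^p$-mean distortion need not have a homeomorphic minimizer when $n\geq3$ and $1\le p\le n-1$.
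\end{abstract}

\maketitle

\section{Introduction}

Many variational problems of Nonlinear Elasticity and Geometric Function Theory are posed for homeomorphisms, but the direct method produces only a weak limit of homeomorphisms. In $W^{1,p}$ with $p>n-1$ this limit satisfies the $(INV)$ condition of M\"uller and Spector \cite{MS}. Dole\v zalov\'a, Hencl and Onninen \cite{DHO} showed that such a mapping has a generalized inverse in $W^{1,1}_{\rm loc}$, provided that it has finite distortion and is a homeomorphism near the boundary. They were motivated by two longstanding questions.
\begin{itemize}
\item[(Q1)] Does a neohookean-type energy, whose integrand tends to infinity as $J_f\to0$, have a homeomorphic minimizer?
\item[(Q2)] Does the mean distortion $\int K_f^p$, $p>1$, have a homeomorphic minimizer?
\end{itemize}
We show that in space the answer to both questions is in general negative.

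The model case of (Q1) is $\int(|Df|^p+J_f^{-q})$. In $\er^3$, Ball's theory \cite{Ba} gives for $p>3$ a continuous minimizer which is injective almost everywhere. It is a homeomorphism if $6/p+2/q<1$, since then every competitor of finite energy is one. For smaller exponents a competitor can squeeze a segment to a point, and the issue is whether a minimizer can do so. Iwaniec, Onninen, Pankka and Radice \cite{IOPR} conjectured that for the planar model it cannot. The closest negative results concern other phenomena: loss of compactness \cite{CDL}, Lavrentiev gaps \cite{AKM,BHMR}, and failure of $C^1$ regularity of polyconvex minimizers \cite{GT}.

Let $B\subseteq\er^3$ be the unit ball. We consider
\begin{equation}\label{energy}
E(f)=\int_B\Bigl(\langle Df\,A(x),Df\rangle^{p/2}+H(J_f)\Bigr)dx,
\qquad C^{-1}\Id\le A(x)\le C\Id ,
\end{equation}
where $A(x)$ is symmetric. We set $H(t)=\infty$ for $t\le0$ and assume one of the following.
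\begin{itemize}
\item \emph{Compressible case.} $H$ is smooth and convex on $(0,\infty)$, and for some $0\le q<\infty$ the function $H''(t)$ is comparable to $t^{-q-2}$ as $t\to0+$.
\item \emph{Incompressible case.} $H(1)=0$ and $H=\infty$ elsewhere. Here we put $q=\infty$.
\end{itemize}
The integrand is polyconvex and frame-indifferent. Denote by $\mathcal H_\tau$ the class of homeomorphisms $f\colon\overline B\to\tau\overline B$ in $W^{1,p}(B,\er^3)$ with $f(x)=\tau x$ on $\partial B$. The main result is the following.

\begin{thm}\label{main}
Let $H$ be as above and let
$$
2\le p<3+\frac1{2q+1}.
$$
Then there are $\tau>0$, a compact $C^1$ arc $\Sigma\subseteq B$, a matrix field $A$ as in \eqref{energy} which is continuous outside $\Sigma$, and a mapping $f_*\in W^{1,p}(B,\er^3)\cap C(\overline B,\er^3)$ with $f_*(x)=\tau x$ on $\partial B$, such that:
\begin{itemize}
\item[(a)] $f_*(\Sigma)=\{0\}$, and $f_*$ is a $C^1$ diffeomorphism of $\overline B\setminus\Sigma$ onto $\tau\overline B\setminus\{0\}$;
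\item[(b)] there are $C^1$ diffeomorphisms $f_i\in\mathcal H_\tau$ with $E(f_i)\to E(f_*)<\infty$;
\item[(c)] there is $c>0$ such that every $f\in\mathcal H_\tau$ satisfies
$$
E(f)\geq E(f_*)+c\int_B|Df-Df_*|^p .
$$
If $p>3$, this holds for every $f\in W^{1,p}(B,\er^3)$ with $f(x)=\tau x$ on $\partial B$.
\end{itemize}
In particular, $E$ does not attain its infimum in $\mathcal H_\tau$. For $H(t)=t^{-q}$, for $H(t)=-\log t$, and in the incompressible case we can take $\tau=1$.
\end{thm}

There are no applied forces and no Lavrentiev gap here, and minimizing sequences converge strongly. The collapse is forced by minimality. For $p>3$ the mapping $f_*$ is the unique minimizer in Ball's class. Its generalized inverse is discontinuous at the origin, so it does not belong to $W^{1,3}$. Thus the integrability of the inner distortion, assumed in \cite[Theorem 1.4]{DHO}, does not follow from minimality.

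The material in Theorem \ref{main} is heterogeneous. The collapse can also occur in a homogeneous material, when the body is indented by a sharp needle.

\begin{thm}\label{main2}
Let $p\geq2$ and $0<q<s-1<1$. For $F\in\er^{3\times3}$ put
$$
W(F)=\max\Bigl\{|F|^p+\frac1{(\det F)^q},\ \frac{|Fe_1\times Fe_2|^s}{(\det F)^{s-1}}\Bigr\}
$$
if $\det F>0$, and $W(F)=\infty$ otherwise. There is a homeomorphism $f_0$ of $\overline B$ into $\er^3$ with $\int_BW(Df_0)<\infty$ such that $\int_BW(Df)$ has no minimizer among Sobolev homeomorphisms of $\overline B$ which equal $f_0$ on $\partial B$. The boundary values are smooth except at one point.
\end{thm}

This $W$ is again polyconvex and frame-indifferent.

We turn to (Q2). For $p=1$, nonexistence is known for planar annuli and for the inner distortion in higher dimensions \cite{IO}. For $p>1$, Martin and Yao \cite{MY} obtained diffeomorphic minimizers in homotopy classes of mappings between Riemann surfaces. Let $K_f=\|Df\|^n/J_f$ be the outer distortion, where $\|\cdot\|$ is the operator norm and $K_f=1$ where $Df=0$.

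\begin{thm}\label{main3}
Let $n\geq3$, $1\le p\le n-1$, and let $B\subseteq\er^n$ be the unit ball. There are a bounded domain $\Omega\subseteq\er^n$ and a homeomorphism $f_0\colon\overline\Omega\to\overline B$ of finite distortion with $K_{f_0}\in L^p(\Omega)$ such that $\int_\Omega K_f^p$ has no minimizer among homeomorphisms $f\colon\Omega\to B$ of finite distortion with boundary values $f_0$.

Both $\partial\Omega$ and $f_0|_{\partial\Omega}$ are smooth except at one point, and the conclusion remains true if the boundary condition is dropped at this point.
\end{thm}

These theorems do not decide the case $A\equiv\Id$ of \eqref{energy} or the case $p>n-1$ of (Q2), and they say nothing about the planar problems.

The proofs use several classical ideas. As in De Giorgi's example \cite{DG}, the coefficients in Theorem \ref{main} are computed from the solution. On horizontal planes through the collapsed arc, $f_*$ behaves like the radial stretching of Meyers \cite{Me}. Global minimality follows from a null Lagrangian weighted by the pressure, in the spirit of \cite{Br} and of the free Lagrangians of \cite{IO}. The point is to let the pressure depend on the horizontal coordinates of $f(x)$ and on the vertical coordinate of $x$. Theorems \ref{main2} and \ref{main3} combine Gr\"otzsch's length-area argument with Lebesgue's spine, built from separable solutions of the $s$-Laplace equation of the kind studied by Krol' and Maz'ya \cite{KM}.

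After the {\bf Preliminaries}, we construct $f_*$ and $A$ in {\bf Section \ref{sec:con}}. In {\bf Section \ref{sec:min}} we prove Theorem \ref{main}. {\bf Section \ref{sec:spine}} contains the spine, and {\bf Section \ref{sec:last}} the proofs of Theorems \ref{main2} and \ref{main3}.

\section{Preliminaries}

\subsection{Notation}
We write $a\lesssim b$ if $a\le Cb$, and $a\approx b$ if $a\lesssim b\lesssim a$. A prime on a point or a vector deletes its last coordinate. The norm $|F|$ is the Euclidean one, and $t_+=\max\{t,0\}$. For mappings in $\er^3$ we put
$$
N_f=\partial_1f\times\partial_2f .
$$

\subsection{Change of variables and the inverse}
If $f\in W^{1,1}_{\rm loc}(\Omega,\er^n)$ and $\eta\geq0$ is Borel, then
\begin{equation}\label{area}
\int_\Omega\eta(f)|J_f|\,dx\le\int_{\er^n}\eta(\xi)\,\#f^{-1}(\xi)\,d\xi ,
\end{equation}
with equality under the Luzin $(N)$ condition \cite[Theorem A.35]{HK}.

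If $f\in W^{1,2}_{\rm loc}(\Omega,\er^3)$ is a homeomorphism with $J_f>0$ a.e., then $h=f^{-1}$ belongs to $W^{1,1}_{\rm loc}$ and has finite distortion \cite{CHM}. Hence $Dh=0$ a.e.\ on the image of any null set. Since $\nabla h_3(f)=N_f/J_f$ a.e., we get
\begin{equation}\label{inverse}
\int_{f(\Omega)}|\nabla h_3|^s=\int_\Omega|N_f|^sJ_f^{1-s}.
\end{equation}

\subsection{Degree}\label{sec:deg}
Let $D\subseteq\er^3$ be a bounded Lipschitz domain. Let $f\in C(\overline D,\er^3)$ satisfy $f|_{\partial D}\in W^{1,2}$ and $|f(\partial D)|=0$. For every $C^1$ vector field $\Psi$,
\begin{equation}\label{degree}
\int_{\er^3}\deg(f,D,\xi)\dv\Psi(\xi)\,d\xi=\int_{\partial D}\Psi(f)\cdot(\partial_{\tau_1}f\times\partial_{\tau_2}f)\,d\mathcal H^2,
\end{equation}
where $\tau_1,\tau_2$ is an oriented orthonormal tangent frame (cf.\ \cite{MS,CDL}). Indeed, this is classical for Lipschitz mappings. Approximate $f|_{\partial D}$ by such mappings uniformly and in $W^{1,2}$. By \eqref{degree} their degrees are bounded in $BV$. They converge a.e., and therefore in $L^1$.

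Suppose now that $f\in W^{1,p}(D,\er^3)$, $p>3$, and $J_f>0$ a.e. Then $f$ satisfies $(N)$ and $\deg(f,D,\xi)=\#f^{-1}(\xi)$ for a.e.\ $\xi$. If moreover $f$ agrees on $\partial D$ with a homeomorphism $f_0$ of $\overline D$, then $f(\overline D)=f_0(\overline D)$ and a.e.\ point of this set has exactly one preimage \cite[Theorem 1]{Ba}.

\subsection{Prescribed Jacobian}\label{sec:DM}
Let $\varphi$ be a positive H\"older continuous function with mean value $1$ on a closed ball. By \cite{DM} there is a $C^1$ diffeomorphism of this ball which has Jacobian $\varphi$ and is the identity on the boundary.

\section{Construction of the mapping and of the coefficients}\label{sec:con}

We first work on an auxiliary domain, and pass to the unit ball at the end of Section \ref{sec:min}.

\subsection{Exponents}
Put $k=1/(q+1)\in[0,1]$. The assumption on $p$ means that $2\le p<4$ and $(1-k)(p-2)<4-p$. Hence we can fix $\lambda>0$ with
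$$
1-k<(4-p)\lambda<2,\qquad(p-2)\lambda<1 .
$$
For $\sigma>0$ set
\begin{gather*}
\kappa=\frac3{4-p},\qquad\mu=\lambda+\kappa\sigma,\qquad m=\frac{2-2\sigma-(4-p)\lambda}{1+k},\\
\nu=\sigma+2\lambda+km,\qquad\beta=(1-k)m+\sigma .
\end{gather*}
We fix $\sigma$ so small that
\begin{equation}\label{exp}
m>0,\qquad m+(\kappa+1)\sigma<1,\qquad(p-2)\mu<1,\qquad\beta<2\lambda .
\end{equation}
This is possible, since all four inequalities hold for $\sigma=0$. Note that $\kappa>1$, $\beta<1$ and
\begin{equation}\label{nu}
\nu=2-m-\sigma+(p-2)\lambda,\qquad\text{so that}\quad km+2\lambda=\nu-\sigma>1 .
\end{equation}

\subsection{Three auxiliary functions}
Let
$$
Z=\{(y,z)\in\er^2\times\er:\ |y|\le1,\ |z|\le2\},\qquad I=\{0\}\times[-1,1],
$$
and write
$$
R=|y|,\qquad\zeta=z^2-1,\qquad d=R+\zeta_+^{1/\sigma}.
$$
Thus $d$ vanishes exactly on $I$. A positive smooth function $\varphi$ on $Z\setminus I$ is called \emph{moderate} if
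$$
|\nabla_y^i\partial_z^l\varphi|\le C_{il}\,\varphi\,d^{-i-\sigma l}\qquad\text{for all }i,l\geq0 .
$$
Sums, products and real powers of moderate functions are moderate.

In the next lemma, $\Lambda$ will be the size of $Df_*$. Up to constant factors, $w$ will be the last component of $f_*$ and $P$ the pressure.

\begin{lemma}\label{profiles}
There are smooth functions $\Lambda,w,P$ on $Z\setminus I$, depending only on $(R,z)$, such that $w$ is odd in $z$, the functions $\Lambda,w_z,P$ are moderate,
\begin{gather}
d^{-\lambda}\lesssim\Lambda\lesssim d^{-\mu},\qquad0\le-R\Lambda_R\le\mu\Lambda,\qquad P\approx d^{-m},\label{size1}\\
w_z\approx d^{km}\Lambda^{-2},\qquad|w|+d\,|\nabla_yw|\lesssim w_z,\label{size2}
\end{gather}
and
\begin{equation}\label{weq}
\dv_y(\Lambda^{p-2}\nabla_yw)+\partial_z(\Lambda^{p-4}w_z)=P_z .
\end{equation}
\end{lemma}

\begin{proof}
We use the variable $t=\zeta/R^\sigma$. Choose smooth functions $L,U_1,U_2$ on $\er$ as follows.
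\begin{itemize}
\item $L>0$ and $-\lambda/\sigma\le tL'/L\le\kappa$. Moreover $tL'/L=\kappa$ for $t\le-2$, and $tL'/L=-\lambda/\sigma$ for $t\geq2$.
\item $U_1=0$ for $t\le1$. On $(0,\infty)$ the function $t^{-\nu/\sigma}U_1$ is nondecreasing, and it equals $1-t^{-2/\sigma}$ for $t\geq2$.
\item $U_2'>0$, $U_2=|t|^{1-2\kappa}$ for $t\le-2$, and $U_2=t^{\nu/\sigma}$ for $t\geq2$.
\end{itemize}
Define $F_1,F_2$ by
$$
2F_i'=L^{p-2}(\nu U_i-\sigma tU_i'),\qquad F_i(+\infty)=0 .
$$
Then $F_1$ is nonincreasing and constant for $t\le1$. By \eqref{nu} it is a positive multiple of $t^{-m/\sigma}$ for $t\geq2$. The function $F_2$ vanishes for $t\geq2$. For $t\le-2$ it has the form $c_1+c_2/t$, because $\kappa(p-2)+1-2\kappa=-2$. For $\delta_0>0$ put
$$
U=U_1+\delta_0U_2,\qquad F=F_1+\delta_0F_2,\qquad G=(2-m)F-\sigma tF'.
$$
Since $tF_1'\le0$, while $F_2$ and $tF_2'$ are bounded, we can fix $\delta_0$ so small that $G\approx1$ on $(-\infty,2]$. For $t\geq2$ we have $G=2F_1$. Set
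$$
\Lambda=R^{-\lambda}L(t),\qquad w=zR^\nu U(t),\qquad P_0=R^{-m}G(t)=\dv_y\bigl(R^{-m}F(t)\,y\bigr).
$$
By \eqref{nu},
$$
\Lambda^{p-2}\nabla_yw=2zR^{-m-\sigma}F'(t)\,y=\partial_z\bigl(R^{-m}F(t)\,y\bigr).
$$
Hence \eqref{weq} holds with $P=P_0+\Lambda^{p-4}w_z$.

To verify the estimates we distinguish three regions. If $t\geq2$, then $d\approx\zeta^{1/\sigma}$ and
$$
\Lambda=c\,\zeta^{-\lambda/\sigma},\qquad P_0=c'\zeta^{-m/\sigma},\qquad R^\nu U=(1+\delta_0)\zeta^{\nu/\sigma}-R^2\zeta^{(\nu-2)/\sigma}.
$$
In particular, all functions are smooth across the axis for $|z|>1$. If $|t|\le2$, then $d\approx R$ and $L,U,U',G\approx1$. If $t\le-2$, then $d=R$, $R^\sigma\le|\zeta|\le1$ and
$$
\Lambda=cR^{-\lambda}|t|^\kappa,\qquad P_0=R^{-m}(c'+c''/t),\qquad R^\nu U=\delta_0R^\nu|t|^{1-2\kappa}.
$$
In each region we read off that $\Lambda$, $P_0$, $R^\nu U$ and $R^{\nu-\sigma}U'$ are moderate, that \eqref{size1} holds with $P_0$ in place of $P$, and that
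$$
R^{\nu-\sigma}U'\approx d^{km}\Lambda^{-2},\qquad U\approx(1+|t|)U'.
$$
Therefore
$$
w_z=R^\nu U+2z^2R^{\nu-\sigma}U'\approx(R^\sigma+|\zeta|+z^2)R^{\nu-\sigma}U'\approx d^{km}\Lambda^{-2}.
$$
It follows that $w_z$ is moderate and that \eqref{size2} holds. Finally, $\Lambda^{p-4}w_z$ is moderate and bounded, so $P$ is moderate and $P\approx P_0$.
\end{proof}

By \eqref{nu} and \eqref{size2}, the function $w$ is Lipschitz on $Z$ if we put $w=0$ on $I$.

\subsection{Definition of $f_*$}
In the compressible case $-H'(t)\approx t^{-q-1}$ for small $t$. We may multiply $H$ by a small constant, since this can be compensated by a constant factor in $A$. Hence we may assume that the equation
$$
-H'(j)=P
$$
defines a smooth function $j$ on $Z\setminus I$, with values in an interval on which $-H'(t)\approx t^{-q-1}$ and $H''(t)\approx t^{-q-2}$. In the incompressible case we put $j=1$. In both cases
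\begin{equation}\label{j}
j\approx d^{km},\qquad d\,|\nabla_yj|+d^\sigma|j_z|\lesssim j,\qquad|H(j)|\lesssim d^{-\beta}.
\end{equation}
For the last bound use $|H(t)|\lesssim t^{-q}+|\log t|$ near $0$ and $kq=1-k$. Define
\begin{equation}\label{X}
Q=\frac{w_z}j,\qquad\rho(R,z)^2=2\int_0^RQ(r,z)\,r\,dr,\qquad X(y,z)=\Bigl(\rho\,\frac yR,\ z\Bigr).
\end{equation}
We have $Q\approx\Lambda^{-2}$ and $|Q_z|\lesssim R^{-\sigma}Q$. By \eqref{size1}, $\Lambda$ is nonincreasing and $R^\mu\Lambda$ is nondecreasing in $R$. This gives
$$
\rho/R\approx\rho_R\approx\Lambda^{-1},\qquad|\rho_z|\lesssim R^{1-\sigma}\Lambda^{-1}\lesssim1 .
$$
Thus $X$ is a homeomorphism of $Z$ which fixes $I$ and is a $C^1$ diffeomorphism outside $I$. Moreover,
\begin{equation}\label{DX}
J_X=Q,\qquad DX=M\diag(\Lambda^{-1},\Lambda^{-1},1)\quad\text{with }|M|+|M^{-1}|\lesssim1 .
\end{equation}
We also regard functions of $(y,z)$ as functions of $x=X(y,z)$. Note that $x_3=z$.

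Let $\eps\in(0,1)$ be a small parameter. Except in Lemma \ref{approx}, the constants in our estimates do not depend on it. Put
$$
Y(y,z)=(y,\eps w(y,z)),\qquad f_*=Y\circ X^{-1}.
$$
Then $f_*$ is continuous and $f_*(I)=\{0\}$. It maps $X(Z)\setminus I$ diffeomorphically onto $Y(Z)\setminus\{0\}$, and
$$
J_{f_*}=\eps j,\qquad|Df_*|\approx\Lambda .
$$
By \eqref{exp},
\begin{equation}\label{finite}
\int_{X(Z)}\bigl(|Df_*|^p+|H(j)|\bigr)dx\lesssim\int_Z\bigl(R^{-(p-2)\mu}+R^{-\beta}\bigr)dy\,dz<\infty ,
\end{equation}
so $f_*\in W^{1,p}$. Choose a ball $\Omega'=B(0,r_0)$ whose closure lies in the interior of $Y(Z)$, and put $\Omega=f_*^{-1}(\Omega')$. Then $I\subseteq\Omega$.

\subsection{Definition of $A$}
Let $T$ be the matrix which is diagonal in the cylindrical frame $(e_R,e_\theta,e_z)$, with entries
$$
T_1=\Lambda^{p-2},\qquad T_2=(RT_1)_R-\eps^2R(P_Rw_z-P_zw_R),\qquad T_3=\Lambda^{p-4}.
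$$
By \eqref{size1} we have $(1-(p-2)\mu)T_1\le(RT_1)_R\le T_1$. Also
$$
R|P_Rw_z|+R|P_zw_R|\lesssim d^{-\sigma}Pw_z\lesssim d^{2\lambda-\beta}\lesssim1 .
$$
Hence $T_2\approx T_1$ for small $\eps$. The matrix $T$ is smooth outside $I$, because $T_2-T_1$ is $R^2$ times a smooth function near the rest of the axis. The definition of $T_2$ and \eqref{weq} give
\begin{equation}\label{EL}
\dv(DY\,T)=\bigl(\eps^2(w_z\nabla_yP-P_z\nabla_yw),\ \eps P_z\bigr)\qquad\text{in }Z\setminus I .
\end{equation}
Put
$$
\mathbb A=Q^{-1}DX\,T\,DX^{\mathsf T},\qquad A=\langle Df_*\mathbb A,Df_*\rangle^{-\frac{p-2}p}\mathbb A .
$$
By \eqref{DX} we have $\mathbb A\approx\Lambda^{p-2}\Id$. Therefore $A\approx\Id$, and $A$ is continuous outside $I$. The integrand
$$
W_0(x,F)=\tfrac1p\langle FA(x),F\rangle^{p/2}\qquad\text{satisfies}\qquad D_FW_0(x,Df_*)=Df_*\mathbb A .
$$
We will show that $f_*$ minimizes
$$
\mathcal F(f)=\int_\Omega\bigl(W_0(x,Df)+\eps^2H(J_f/\eps)\bigr)dx .
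$$

\subsection{Approximation by diffeomorphisms}

\begin{lemma}\label{approx}
There are $C^1$ diffeomorphisms $f_\delta\colon\overline\Omega\to\overline{\Omega'}$ with $J_{f_\delta}\in C^1(\overline\Omega)$ such that $f_\delta=f_*$ near $\partial\Omega$ and $\mathcal F(f_\delta)\to\mathcal F(f_*)$ as $\delta\to0$.
\end{lemma}

\begin{proof}
Take smooth cut-off functions $\chi$ and $\eta$ with values in $[0,1]$. We require that $\chi=1$ on $[0,\frac12]$, $\chi=0$ on $[1,\infty)$, $\eta=1$ on $[-z_1,z_1]$ for some $z_1>1$, and $\{0\}\times\operatorname{supp}\eta\subseteq\Omega$. Given $\varphi(y,z)$, let $\bar\varphi(z)$ be its average in $y$ with the weight $\chi(R/\delta)$, and put
$$
\varphi^\delta=\varphi+\eta(z)\chi(R/\delta)(\bar\varphi-\varphi).
$$
Then $\varphi^\delta$ and $\varphi$ have the same integral over each disc $\{R<\delta\}\times\{z\}$. This defines $w^\delta$ and $Q^\delta$, except that in the incompressible case we put $Q^\delta=\partial_z(w^\delta)$.

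Define $X_\delta$ by \eqref{X} with $Q^\delta$ in place of $Q$, and let $Y_\delta=(y,\eps w^\delta)$. Then $X_\delta=X$ and $Y_\delta=Y$ outside the tube $\{R\le\delta,\ z\in\operatorname{supp}\eta\}$. For small $\delta$ this tube is compactly contained in $X^{-1}(\Omega)$.

Let $\Lambda_\delta(z)$ and $d_\delta(z)$ be the values of $\Lambda$ and $d$ at $R=\delta$. In the tube,
\begin{gather*}
Q^\delta\approx\Lambda_\delta^{-2},\qquad|\partial_zQ^\delta|\lesssim\delta^{-\sigma}\Lambda_\delta^{-2},\\
\partial_zw^\delta\approx d_\delta^{km}\Lambda_\delta^{-2},\qquad|\nabla_yw^\delta|\lesssim1 .
\end{gather*}
For $|z|\le z_1$ this follows by averaging the bounds for $Q$, $Q_z$ and $w_z$, and from the Lipschitz continuity of $w$. For $|z|\geq z_1$ it follows from smoothness, since there $\varphi^\delta-\varphi$ and its $z$-derivatives are $O(\delta)$. Differentiating under the integral sign, we also see that $Q^\delta$ and $\partial_zw^\delta$ are $C^1$.

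Hence $X_\delta$ and $Y_\delta$ are $C^1$ diffeomorphisms, and $f_\delta=Y_\delta\circ X_\delta^{-1}$ maps $\overline\Omega$ onto $\overline{\Omega'}$. In the tube $|Df_\delta|\lesssim\Lambda_\delta$ and $J_{f_\delta}/\eps\approx d_\delta^{km}$, with $J_{f_\delta}=\eps$ in the incompressible case. So the tube contributes at most
$$
C\delta^2\bigl(\delta^{-(p-2)\mu}+\delta^{-\beta}\bigr)\to0
$$
in absolute value to $\mathcal F(f_\delta)$. Together with \eqref{finite} this proves the lemma.
\end{proof}

\section{Minimality of $f_*$}\label{sec:min}

We call $f\in W^{1,p}(\Omega,\er^3)\cap C(\overline\Omega,\er^3)$ \emph{admissible} if $f=f_*$ on $\partial\Omega$, $J_f>0$ a.e., and, when $p\le3$, $f$ is a homeomorphism of $\overline\Omega$ onto $\overline{\Omega'}$. By Section \ref{sec:deg} and Lemma \ref{approx}, every admissible $f$ maps $\overline\Omega$ onto $\overline{\Omega'}$. In particular $(f'(x),z)\in Z$, where $f'=(f_1,f_2)$. Note that $f_*'(x)=y$.

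\subsection{A key inequality}
Define the horizontal vector field
$$
\Xi(y,z)=(y,0)\int_0^1P_z(ty,z)\,t\,dt ,\qquad\text{so that}\quad\dv_y\Xi=P_z .
$$
Since $P$ is moderate and $d(ty,z)\geq t\,d(y,z)$, we have
\begin{equation}\label{Xi}
|\nabla_y^i\Xi|\lesssim d^{1-i-m-\sigma},\qquad i=0,1,2 .
\end{equation}
As $m+\sigma<1$, the field $\Xi$ is continuous on $Z$ and vanishes on $I$.

\begin{lemma}\label{key}
For every admissible $f$,
$$
\int_\Omega\bigl(P(f',z)J_f+\Xi(f',z)\cdot N_f\bigr)dx\le\int_\Omega\bigl(P(f_*',z)J_{f_*}+\Xi(f_*',z)\cdot N_{f_*}\bigr)dx .
$$
\end{lemma}

\begin{proof}
Let $f$ be admissible or equal to $f_*$, and extend it by $f_*$ to $X(Z)$. Almost every $\xi\in Y(Z)$ has exactly one preimage $h(\xi)$. Let $D_t$ be the interior of $X(Z)\cap\{z>t\}$. For a.e.\ $t\in(-2,2)$ we have $f|_{\partial D_t}\in W^{1,2}$, $|f(\partial D_t)|=0$, and
$$
\deg(f,D_t,\cdot)=\chi_{\{h_3>t\}}\qquad\text{a.e.}
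$$
For $p>3$ this follows from Section \ref{sec:deg}. For homeomorphisms and for $f_*$ it is clear, as the images of different horizontal slices meet in at most one point.

Apply \eqref{degree} to $\Psi(\xi)=\Xi(\xi',t)$. This is justified by mollification, because $\Psi$ is continuous, $\dv\Psi=P_z(\xi',t)$ is integrable, and the degree is bounded. Only the bottom face of $D_t$ gives a boundary term which depends on $f$. Hence
$$
\int_{\{h_3>t\}}P_z(\xi',t)\,d\xi+\int_{X(Z)\cap\{z=t\}}\Xi(f',t)\cdot N_f\,dx'
$$
has the same value for $f$ and for $f_*$. We integrate over $t\in(-2,2)$ and use Fubini's theorem, noting that $|P_z|\lesssim R^{-m-\sigma}$. After removing the terms which do not depend on $f$, we find that
$$
\int_{\Omega'}P(\xi',h_3(\xi))\,d\xi+\int_\Omega\Xi(f',z)\cdot N_f\,dx
$$
has the same value for $f$ and for $f_*$. By \eqref{area} the first integral is at least $\int_\Omega P(f',z)J_f$, with equality for $f_*$.
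\end{proof}

\subsection{The lower bound}
We need a Hardy inequality. If $\gamma<2+2\lambda$, then
\begin{equation}\label{hardy}
d^{-\gamma}\in L^1(\Omega)\quad\text{and}\quad\int_\Omega d^{-\gamma}|\phi|^2\lesssim\int_\Omega|D\phi|^2\quad\text{for }\phi\in W^{1,2}_0(\Omega,\er^3).
\end{equation}
Indeed, $|x'|=\rho\lesssim d^{1+\lambda}$, so $d^{-\gamma}\lesssim|x'|^{-\alpha}$ for some $\alpha<2$. Now extend $\phi$ by zero, and use H\"older's inequality and the two-dimensional Sobolev inequality on each horizontal slice of $X(Z)$.

\begin{thm}\label{lower}
If $\eps$ is small enough, then there is $c>0$ such that every admissible $f$ satisfies
$$
\mathcal F(f)\geq\mathcal F(f_*)+c\int_\Omega|Df-Df_*|^p .
$$
\end{thm}

\begin{proof}
{\it Step 1:} {\bf Removing the Jacobian}

Put $V=H(j)+Pj$. By the convexity of $H$,
$$
V(y,z)=\min_{t>0}\bigl(H(t)+P(y,z)t\bigr).
$$
Thus $V$ is bounded from below, and $\nabla_yV=j\nabla_yP$. By \eqref{j},
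\begin{equation}\label{V}
|\nabla_y^iV|\lesssim d^{-i-\beta},\qquad i=0,1,2 .
\end{equation}
Since $J_f>0$ a.e., we have $f'\neq0$ a.e., and
$$
\eps^2H(J_f/\eps)\geq\eps^2V(f',z)-\eps P(f',z)J_f ,
$$
with equality for $f_*$. Lemma \ref{key} now gives $\mathcal F(f)-\mathcal F(f_*)\geq\mathcal G(f)-\mathcal G(f_*)$, where
$$
\mathcal G(f)=\int_\Omega\bigl(W_0(x,Df)+\eps^2V(f',z)+\eps\,\Xi(f',z)\cdot N_f\bigr)dx .
$$

{\it Step 2:} {\bf The first variation of $\mathcal G$ vanishes at $f_*$}

For $\phi\in W^{1,p}_0(\Omega,\er^3)$ write $N_{f_*+\phi}=N_{f_*}+N_1+N_\phi$. Here $N_1$ is linear in $D\phi$ and $|N_1|\lesssim\Lambda|D\phi|$. We have $N_{f_*}=Q^{-1}(-\eps\nabla_yw,1)$, so its horizontal part satisfies
\begin{equation}\label{Nhor}
|N_{f_*}'|\lesssim j/d\approx d^{km-1}.
\end{equation}
The first variation is
$$
\mathcal L(\phi)=\int_\Omega\Bigl(\langle Df_*\mathbb A,D\phi\rangle+\eps^2\nabla_yV\cdot\phi'+\eps(D_y\Xi\,\phi')\cdot N_{f_*}+\eps\,\Xi\cdot N_1\Bigr)dx .
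$$
Its integrand is bounded by $C(\Lambda^{p-1}|D\phi|+d^{-1-\beta}|\phi|)$. By \eqref{finite} and \eqref{hardy}, $\mathcal L$ is continuous on $W^{1,p}_0$.

Let first $\phi\in C^1_c(\Omega\setminus I,\er^3)$ and $\psi=\phi\circ X$. On each horizontal slice, the last two terms of $\mathcal L$ form the variation of the flux of $\eps\,\Xi(\cdot,z)$ through the image surface. This variation is the integral of $\eps\dv_y\Xi$ against the normal displacement. Hence, in the coordinates $(y,z)$,
$$
\mathcal L(\phi)=\int_Z\Bigl(\langle DY\,T,D\psi\rangle+\eps^2w_z\nabla_yP\cdot\psi'+\eps P_z(\psi_3-\eps\nabla_yw\cdot\psi')\Bigr)dy\,dz .
$$
This is zero by \eqref{EL}.

For general $\phi\in C^1_c(\Omega,\er^3)$ we apply this to $(1-\chi(R/\delta))\phi$, with $\chi$ as in Lemma \ref{approx}. Since $|\nabla_xR|\lesssim\Lambda$, the derivative of the cut-off contributes at most
$$
\frac C\delta\int_{\{R<\delta\}}\Lambda^pQ\,dy\,dz\lesssim\delta^{1-(p-2)\mu}\to0 .
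$$
The other terms converge by dominated convergence. By density, $\mathcal L=0$ on $W^{1,p}_0(\Omega,\er^3)$.

{\it Step 3:} {\bf Estimates of the remainders}

Let $(y,z)\in Z\setminus I$, $(y+\eta,z)\in Z$ and $d=d(y,z)$. Omitting the variable $z$, we claim that
\begin{align*}
V(y+\eta)-V(y)-\nabla_yV(y)\cdot\eta&\geq-Cd^{-2-\beta}|\eta|^2,\\
|\Xi(y+\eta)-\Xi(y)|&\lesssim d^{-m-\sigma}|\eta|,\\
|\Xi(y+\eta)-\Xi(y)-D_y\Xi(y)\eta|&\lesssim d^{-1-m-\sigma}|\eta|^2 .
\end{align*}
For $|\eta|\le d/2$ this is Taylor's formula together with \eqref{Xi} and \eqref{V}. For $|\eta|>d/2$ we estimate each term separately, using $V(y+\eta)\geq-C$ and
$$
|\Xi(y+\eta)|\lesssim|\eta|^{1-m-\sigma}\lesssim d^{-m-\sigma}|\eta| .
$$

Now let $\phi=f-f_*\in W^{1,p}_0(\Omega,\er^3)$. After we subtract from $\Xi(f',z)\cdot N_f$ its value and its linear part at $f_*$, there remains
\begin{multline*}
\Xi(y+\phi')\cdot N_\phi+\bigl(\Xi(y+\phi')-\Xi(y)\bigr)\cdot N_1\\
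+\bigl(\Xi(y+\phi')-\Xi(y)-D_y\Xi(y)\phi'\bigr)\cdot N_{f_*}.
\end{multline*}
Recall that $\Xi$ is bounded and horizontal. By the claim and \eqref{Nhor}, this expression is bounded by a constant times
$$
|D\phi|^2+d^{-\mu-m-\sigma}|\phi||D\phi|+d^{-2-\beta}|\phi|^2 .
$$
By \eqref{exp}, both $2(\mu+m+\sigma)$ and $2+\beta$ are smaller than $2+2\lambda$. Hence \eqref{hardy} shows that the remainders of the last two terms of $\mathcal G$ contribute at least $-C\eps\int|D\phi|^2$.

Finally, $p\geq2$, $A\approx\Id$ and $|Df_*|\gtrsim1$. The uniform convexity of $|F|^p$ therefore gives
$$
W_0(x,Df)-W_0(x,Df_*)-\langle Df_*\mathbb A,D\phi\rangle\geq c\bigl(|D\phi|^2+|D\phi|^p\bigr).
$$
Altogether,
$$
\mathcal G(f)-\mathcal G(f_*)\geq\mathcal L(\phi)+(c-C\eps)\int_\Omega|D\phi|^2+c\int_\Omega|D\phi|^p ,
$$
where $c$ and $C$ do not depend on $\eps$. By Step 2 it suffices to take $\eps<c/C$.
\end{proof}

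\begin{proof}[Proof of Theorem \ref{main}]
Fix $\eps$ as in Theorem \ref{lower}, and fix one diffeomorphism $f_\delta$ from Lemma \ref{approx}. Let $c_0=|\Omega|/|\Omega'|$. By Section \ref{sec:DM} there is a $C^1$ diffeomorphism $\Psi$ of $\overline{\Omega'}$ which is the identity on the boundary and has $J_\Psi=J_{f_\delta^{-1}}/c_0$. Then $\Phi=f_\delta^{-1}\circ\Psi^{-1}$ maps $\overline{\Omega'}$ onto $\overline\Omega$, $J_\Phi=c_0$, and $f_*\circ\Phi$ is the identity on $\partial\Omega'$.

Put $\tau=(c_0\eps)^{-1/3}$, and associate with each $f$ on $\Omega$ the mapping
$$
\tilde f(x)=\frac\tau{r_0}f\bigl(\Phi(r_0x)\bigr),\qquad x\in\overline B .
$$
The condition $f=f_*$ on $\partial\Omega$ becomes $\tilde f(x)=\tau x$ on $\partial B$, and $J_{\tilde f}=J_f/\eps$ at corresponding points. Thus $\mathcal F(f)$ is a positive constant multiple of $E(\tilde f)$, where $E$ has the form \eqref{energy} with a new matrix field. This field is uniformly elliptic and continuous outside $\Sigma=r_0^{-1}\Phi^{-1}(I)$.

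Now (a) holds by construction, (b) is Lemma \ref{approx}, and (c) is Theorem \ref{lower}, since finite energy implies $J_f>0$ a.e. By (b) and (c), a minimizer in $\mathcal H_\tau$ would be equal to $f_*$, which is not injective.

In the incompressible case $c_0=1/\eps$, so $\tau=1$. For $H(t)=t^{-q}$ and $H(t)=-\log t$, a dilation of the target changes $H$ only by a multiplicative or an additive constant, so we can again arrange $\tau=1$.
\end{proof}

\section{A mapping associated with Lebesgue's spine}\label{sec:spine}

The rest of the paper is independent of Sections \ref{sec:con} and \ref{sec:min}. Let $n\geq3$, $1<s\le n-1$ and $0<a<1$, and put
$$
b=1-\frac{(1-a)(s-1)}{n-1}\in(a,1),\qquad\gamma=\frac{n-2}{s-1}\geq1 .
$$
Let $r=|x|$, let $\theta\in[0,\pi]$ be the angle between $x$ and $e_n$, and let $\omega=\pi-\theta$. Denote $S=\{x'=0,\ x_n\le0\}$.

\begin{lemma}\label{spine}
There is a smooth diffeomorphism $\Gamma=(v,u)$ of $\er^n\setminus S$ onto itself, where $v$ has values in $\er^{n-1}$, with the following properties.
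\begin{itemize}
\item[(i)] $\dv(|\nabla u|^{s-2}\nabla u)=0$, $Dv\,\nabla u=0$ and $J_\Gamma=b|\nabla u|^s$.
\item[(ii)] $u=r^a\Theta(\theta)$, where $\Theta(0)>0$ and $\Theta\to-\infty$ as $\theta\to\pi$. Moreover, $r\approx|v|^{1/b}+u_+^{1/a}$.
\item[(iii)] $|\nabla u|\approx r^{a-1}\omega^{-\gamma}$ and $\partial_nu\approx r^{a-1}+|u|/r\gtrsim\omega|\nabla u|$.
\item[(iv)] $|Dv|\lesssim r^{b-a}|\nabla u|$ and $|\partial_nv|\lesssim r^{b-a}\partial_nu$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $a\Theta=G\cos\psi$ and $\Theta'=-G\sin\psi$ with $G>0$. Then $|\nabla u|=r^{a-1}G$, and $\alpha=\theta-\psi$ is the angle between $\nabla u$ and $e_n$. Put $\Phi=G^{s-1}\sin\psi\,\sin^{n-2}\theta$. We have to solve
\begin{equation}\label{ode0}
(G\cos\psi)'=-aG\sin\psi,\qquad\Phi'=(n-1)b\,\Phi\cot\psi ,
\end{equation}
the second equation being the $s$-Laplace equation. With $\Delta=\cos^2\psi+(s-1)\sin^2\psi\approx1$, this system reads
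\begin{align}
\Delta\,\alpha'&=(1-a)(s-1)-(n-2)\sin\alpha\,(\sin\alpha+\cos\alpha\cot\theta),\label{ode}\\
\Delta\,G'/G&=\sin\psi\,\bigl((1-a)(2-s)\cos\psi+(n-2)\sin\alpha/\sin\theta\bigr).\notag
\end{align}
Near the origin, \eqref{ode} has the form
$$
\theta\alpha'=-(n-2)\alpha+(1-a)(s-1)\theta+\text{higher order terms}.
$$
By the Briot--Bouquet theorem \cite[Section 11.1]{Hi} it has a unique analytic solution with $\alpha(0)=0$. This solution is odd, and $\alpha'(0)=1-b\in(0,1)$. It extends to $[0,\pi)$, and the second equation gives an even function $G>0$ with $G(0)=1$.

The right-hand side of \eqref{ode} is positive at $\alpha=0$. At $\alpha=\pi/2$ and at $\alpha=\theta$ it equals $(1-a)(s-1)-(n-2)<0$. Hence $0<\alpha<\min\{\theta,\pi/2\}$ on $(0,\pi)$. In particular $\sin\psi>0$ and $\partial_nu>0$.

For $\theta\geq\pi/2$, equation \eqref{ode} keeps $\alpha$ away from $0$. For each $\eta>0$ it then gives $\alpha'\geq c_\eta/\omega$ whenever $\alpha\le\pi/2-\eta$ and $\omega$ is small. Since $1/\omega$ is not integrable, $\alpha\to\pi/2$ and $\psi\to\pi/2$ as $\theta\to\pi$.

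By \eqref{ode0} we now have $\Phi\approx1$ and $|\Phi'|\lesssim1$ on $[1,\pi)$, and therefore $G\approx\omega^{-\gamma}$. Integrating $\Theta'=-G\sin\psi$, we get $\Theta\to-\infty$ and $|\Theta|\gtrsim\omega G$ near $\pi$. There we also have
$$
\partial_nu=r^{a-1}(a\Theta\cos\theta-\Theta'\sin\theta)\approx r^{a-1}|\Theta| .
$$
This proves (iii).

Define $v=r^b\Phi^{1/(n-1)}x'/|x'|$. It is smooth across the positive axis, because $\Phi^{1/(n-1)}/\sin\theta$ extends to a positive even analytic function near $\theta=0$. By \eqref{ode0},
$$
\nabla|v|=\frac{b|v|}r(e_r+\cot\psi\,e_\theta),
$$
which is orthogonal to $\nabla u=r^{a-1}G(\cos\psi\,e_r-\sin\psi\,e_\theta)$. Hence
$$
J_\Gamma=|\nabla u|\,\frac{b|v|}{r\sin\psi}\Bigl(\frac{|v|}{r\sin\theta}\Bigr)^{n-2}=b|\nabla u|^s .
$$
We also get $|Dv|\lesssim r^{b-1}/\omega$ and $|\partial_nv|\lesssim r^{b-1}$, which gives (iv). The last claim of (ii) follows by homogeneity from $\Theta(0)>0$ and the bounds for $\Phi$.

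Finally, $u/|v|^{a/b}$ depends only on $\theta$. It is strictly monotone because $J_\Gamma\neq0$, and it runs from $+\infty$ to $-\infty$. By homogeneity, $\Gamma$ is a bijection of $\er^n\setminus S$.
\end{proof}

\begin{lemma}\label{dirichlet}
Let $D\subseteq\er^n\setminus S$ be a bounded domain on which $u$ is bounded. Then $u\in W^{1,s}(D)$. Let $\tilde u\in W^{1,s}(D)$ be bounded and continuous, and suppose that $\tilde u-u$ tends to $0$ at every point of $\partial D\setminus\{0\}$. Then
$$
\int_D|\nabla\tilde u|^s\geq\int_D|\nabla u|^s ,
$$
with equality only if $\tilde u=u$.
\end{lemma}

\begin{proof}
We have $b\int_D|\nabla u|^s=|\Gamma(D)|<\infty$. Since $s<n$ and $\tilde u-u$ is bounded, cutting off near the origin shows that $\tilde u-u\in W^{1,s}_0(D)$. The claim follows from the equation for $u$ and strict convexity.
\end{proof}

\section{Proof of Theorems \ref{main2} and \ref{main3}}\label{sec:last}

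In both proofs we open a collapsed segment by means of the function
$$
\chi(x)=(1-|x|^2)e^{x_n}.
$$
It vanishes on $\partial B$, and $\partial_n\chi>0$ on $S\cap\overline B$.

\begin{proof}[Proof of Theorem \ref{main2}]
Here $n=3$ and $\gamma>1$. Choose $a$ so small that
\begin{equation}\label{a1}
\frac{ap}{\gamma-1}<(1-a)(s-1).
\end{equation}
By Lemma \ref{spine}(ii) and (iii), $y\mapsto(y',u(y))$ is a diffeomorphism of $\er^3\setminus S$ onto itself. Let $f_*$ be its inverse, extended by $0$ on $S$. The extension is continuous. Indeed, $u$ increases in $y_3$, and for fixed $t>0$ we have $u(y',t)\to t^a\Theta(0)>0$ and $u(y',-t)\to-\infty$ as $y'\to0$.

Let $x\in B\setminus S$, and evaluate $r,\omega,u$ at $y=f_*(x)$. Then $|u|\le1$, so (iii) gives $r^a\omega^{1-\gamma}\lesssim r\,\partial_3u\lesssim1$. Hence
$$
J_{f_*}=\frac1{\partial_3u}\lesssim r^{1-a},\qquad|Df_*|\approx|N_{f_*}|=\frac{|\nabla u|}{\partial_3u}\lesssim\frac1\omega\lesssim r^{-\frac a{\gamma-1}} .
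$$
By \eqref{a1} and $q<s-1$, it follows that
\begin{equation}\label{active}
|Df_*|^p+J_{f_*}^{-q}\le J_{f_*}^{1-s}\le|N_{f_*}|^sJ_{f_*}^{1-s}
\end{equation}
in a small ball around the origin. Dilating the domain and the target by the same factor only multiplies $u$ by a constant, so we may assume that \eqref{active} holds in $B$. With $D=f_*(B\setminus S)$ we then have
$$
\int_BW(Df_*)=\int_D|\nabla u|^s<\infty .
$$

Put $f_\delta=f_*+\delta\chi e_3$. For small $\delta>0$ we have $J_{f_\delta}=J_{f_*}+\delta\,\partial_3\chi\geq\frac12J_{f_*}$. The last component of $f_\delta$ is strictly increasing on every vertical chord of $\overline B$, including the one on the axis. Thus $f_\delta$ is a homeomorphism of $\overline B$ onto $\overline D$ which equals $f_*$ on $\partial B$. Since $W(Df_\delta)\lesssim W(Df_*)$, dominated convergence gives $\int_BW(Df_\delta)\to\int_D|\nabla u|^s$. Let $f_0$ be one of these mappings.

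Let $f$ be any competitor of finite energy and let $h=f^{-1}$. The function $h_3$ is continuous on $\overline D$. The function $u|_D$ has no limit at the origin, since every value in $[-1,0]$ is a limit value. Hence $h_3\neq u$, and \eqref{inverse} and Lemma \ref{dirichlet} give
$$
\int_BW(Df)\geq\int_D|\nabla h_3|^s>\int_D|\nabla u|^s .
$$
So the infimum is not attained.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
{\it Step 1:} {\bf The domain}

Put $s=np/(p+1)\in(1,n-1]$, and choose $a$ so small that
\begin{equation}\label{a2}
p+1-np(b-a)<(n-1)b .
\end{equation}
This is possible, since for $a=0$ we have $b=\frac{n-s}{n-1}\geq\frac1{n-1}$. Let $f_*=M\Gamma$ with a large constant $M$. By Lemma \ref{spine}(ii), $h_*=f_*^{-1}$ extends continuously by $0$ to $S$. Put $\Omega=h_*(B\setminus S)$. Then $h_*$ maps $\partial B$ homeomorphically onto $\partial\Omega$, smoothly except at $-e_n$, and $h_*(-e_n)=0$. The inverse of this homeomorphism gives the boundary values.

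For large $M$ the domain $\Omega$ lies close to the origin, so $\|Dv\|\le|\nabla u|$ in $\Omega$ by (iv). Then (i) gives $\|Df_*\|=M|\nabla u|$. As $(n-s)p=s$, we obtain
\begin{equation}\label{KJ}
K_{f_*}^p=c\,J_{f_*}\qquad\text{in }\Omega
\end{equation}
for some constant $c>0$.

{\it Step 2:} {\bf Every competitor has larger energy than $f_*$}

Let $f$ be a competitor with $K_f\in L^p$. We use the boundary condition only on $\partial\Omega\setminus\{0\}$. By H\"older's inequality and \eqref{area},
$$
\int_\Omega|\nabla f_n|^s\le\int_\Omega(K_fJ_f)^{\frac p{p+1}}\le\Bigl(\int_\Omega K_f^p\Bigr)^{\frac1{p+1}}|B|^{\frac p{p+1}} .
$$
For $f_*$ both inequalities are equalities, by \eqref{KJ}. Moreover $f_n\neq Mu$. Indeed, the level set $\{f_n=-\frac12\}$ is homeomorphic to an $(n-1)$-dimensional ball, whereas $\Omega\cap\{Mu=-\frac12\}$ is homeomorphic to a punctured ball. Lemma \ref{dirichlet} therefore yields $\int_\Omega K_f^p>\int_\Omega K_{f_*}^p$.

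{\it Step 3:} {\bf A minimizing sequence}

Let $\varphi=\chi\circ f_*$, so that $|\nabla\varphi|\lesssim|\nabla u|$. As $x\to0$ in $\Omega$, the point $f_*(x)$ approaches $S\cap\overline B$. Hence (iv) gives $\partial_n\varphi\approx\partial_nu$ near the origin. Away from the origin $\nabla\varphi$ is bounded. Thus for small $\delta>0$ the mapping $g_\delta(x)=x+\delta\varphi(x)e_n$ has Jacobian
$$
\ell=1+\delta\,\partial_n\varphi\approx1+\delta\,\partial_nu,\qquad\tfrac12\le\ell\lesssim1/r .
$$

Consider $h_\delta=h_*+\delta\chi e_n$, which equals $g_\delta\circ h_*$ on $B\setminus S$ and $h_*$ on $\partial B$. Off the axis, $g_\delta$ maps each maximal vertical segment of $\Omega$ increasingly onto itself. On the axis, $\Omega$ is an interval $(0,z_1)$, and $g_\delta$ maps it onto $(\delta,z_1)$. Finally, $h_\delta$ maps $S\cap\overline B$ bijectively onto the segment $[0,\delta e_n]$. So $h_\delta$ is a homeomorphism of $\overline B$ onto $\overline\Omega$. Its inverse $f_\delta$ has the required boundary values and is smooth outside a segment.

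We have
$$
Df_\delta\circ g_\delta=Df_*-\frac\delta\ell\,\partial_nf_*\otimes\nabla\varphi .
$$
By (iv), the first $n-1$ rows are $O(r^{b-a}|\nabla u|)$. The last row equals
$$
\frac M\ell\Bigl(\nabla u+\delta(\partial_n\varphi\,\nabla u-\partial_nu\,\nabla\varphi)\Bigr).
$$
In the inner bracket the terms containing $\partial_n\chi$ cancel, and by (iv) the remaining ones are $O(r^{b-a}\partial_nu\,|\nabla u|)$. Hence $\|Df_\delta\circ g_\delta\|\lesssim(\ell^{-1}+r^{b-a})|\nabla u|$. Since $J_{f_\delta}\circ g_\delta=J_{f_*}/\ell$ and $np\geq p+1$, we get
$$
(K_{f_\delta}^p\circ g_\delta)\,\ell\lesssim K_{f_*}^p(\ell^{-1}+r^{b-a})^{np}\ell^{p+1}\lesssim J_{f_*}\bigl(1+r^{np(b-a)-p-1}\bigr).
$$
The right-hand side is integrable over $\Omega$. To see this, substitute $y=f_*(x)$ and use $r\gtrsim|y'|^{1/b}$ together with \eqref{a2}. By dominated convergence,
$$
\int_\Omega K_{f_\delta}^p\to\int_\Omega K_{f_*}^p .
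$$
H\"older's inequality shows that $Df_\delta\in L^s$, so each $f_\delta$ is a Sobolev homeomorphism of finite distortion. We take one of them as $f_0$. By Step 2, the infimum is not attained.
\end{proof}

\end{document}
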